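\documentclass[runningheads,a4paper]{llncs}
\usepackage{amssymb,amsmath,paralist}
\newtheorem{observation}{Observation}
\newtheorem{redrule}{Reduction Rule}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\pwd}{\textsc{Pathwidth-$\eta$ Deletion}}
\newcommand{\collapse}{\ensuremath{\mathrm{NP}\subseteq\mathrm{coNP/poly}}}

\title{Almost Tight Kernel Bounds for \pwd}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A graph has \emph{pathwidth} at most $\eta$ if it is a subgraph of an interval graph with no clique on $\eta+2$ vertices. In \pwd\ we are given a graph $G$ and an integer $k$, and must decide whether deleting at most $k$ vertices leaves such a graph. For every fixed $\eta$ the problem has a polynomial kernel, whose degree depends on $\eta$. For the corresponding problem on treedepth the degree can be made an absolute constant, and for treewidth it must grow at least linearly in $\eta$. The case of pathwidth has been open. We show that it behaves like neither. We give a kernel with $f(\eta)\,k^{\OO(\log\eta)}$ vertices, and we prove that every polynomial kernel has degree $\Omega(\log\eta/\log\log\eta)$ unless \collapse. In particular, under this assumption \pwd\ has no uniform polynomial kernel.
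\end{abstract}

\section{Introduction}
Vertex deletion to a nontrivial hereditary graph class is NP-hard~\cite{LY}, so it is natural to ask how far an instance $(G,k)$ can be shrunk in polynomial time. For tree-like and path-like classes the answer is often a polynomial in the solution size $k$, and much work has gone into lowering its degree. For example, Agrawal, Kolay, Lokshtanov and Saurabh~\cite{AKLS} improved the kernel of Kim and Kwon~\cite{KK} for deletion to block graphs to $\OO(k^4)$ vertices, and deletion to pathwidth one has a quadratic kernel~\cite{CPPW}.

The general result behind this line of work is due to Fomin, Lokshtanov, Misra and Saurabh~\cite{FLMS}. It gives a polynomial kernel for deletion to every minor-closed class of bounded treewidth. This covers the graphs of treedepth, pathwidth or treewidth at most $\eta$, but the degree of the polynomial is a non-explicit function of $\eta$. One would prefer a \emph{uniform} kernel, of size $f(\eta)k^c$ for an absolute constant $c$.

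Giannopoulou, Jansen, Lokshtanov and Saurabh~\cite{GJLS} settled this for two of the three width measures. For treedepth they gave a kernel with $f(\eta)k^6$ vertices. For treewidth they showed that the degree must be $\Omega(\eta)$ unless \collapse, although uniformity can be regained by allowing approximation~\cite{SW}. Pathwidth lies between the two, and its case remained open. Recently Ghazy, Greilhuber, Hartmann and Sharma~\cite{GGHS} worked towards a uniform kernel for it. This is the problem that we consider.

\medskip
\noindent\fbox{\begin{minipage}{.95\textwidth}
\pwd \hfill \textbf{Parameter:} $k$\\
\textbf{Input:} An undirected graph $G$ and a positive integer $k$.\\
\textbf{Question:} Is there a set $S\subseteq V(G)$ with $|S|\le k$ such that $G\setminus S$ has pathwidth at most $\eta$?
\end{minipage}}
\medskip

\noindent\textbf{Our Results and Methods.} We determine the best possible degree up to a factor $\OO(\log\log\eta)$.

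\begin{theorem}\label{thm:upper}
There are an absolute constant $c$ and a function $f$ such that, for every fixed $\eta\ge2$, \pwd\ has a kernel with at most $f(\eta)\,k^{c\log\eta}$ vertices.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $d\ge3$, $\eta\ge4(d+3)(200d)^{d+1}$ and $\varepsilon>0$. Unless \collapse, \pwd\ has no kernel, and no compression, of size $\OO(k^{d-2-\varepsilon})$.
\end{theorem}

Theorem~\ref{thm:lower} bounds the degree from below by $(1-o(1))\log\eta/\log\log\eta$, and so rules out a uniform kernel. We do not close the remaining gap, and we make no attempt to estimate $f$.

The kernel starts from an approximate solution $X$, as in~\cite{FLMS}, and its main task is to bound the number of edges leaving $X$. We split $G\setminus X$ recursively into regions, paying a factor $k^{\OO(1)}$ per level. For each region we ask how much the optimum drops when its edges to $X$ are removed. The key lemma says that this drop at least halves from one level to the next. It starts at $\eta+1$ or less, so it vanishes after $\OO(\log\eta)$ levels. The proof uses linked separations in the manner of Thomas~\cite{Thomas} and Lagergren~\cite{Lagergren}, and an uncrossing argument of the kind known from graph searching~\cite{BS,Tamaki}. Our marking of pairs of vertices follows ideas from~\cite{FLMS,GJLS}.

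For the lower bound we build a gadget that looks up one entry of an arbitrary table indexed by $[n]^d$, using only $\OO(n)$ deletions. The table is stored as a tree of nested pieces. Each coordinate of the index forces one piece to be cut out of its parent and laid out elsewhere. The costs of these cuts decrease geometrically, as the halving lemma suggests they must.

\section{Preliminaries}
Throughout, $\eta$ is fixed and $h=\eta+1$. Factors hidden by $\OO(\cdot)$ may depend on $\eta$, but constants hidden in exponents do not.

\smallskip
\noindent\textbf{Graphs.} A vertex set is \emph{connected} if it induces a connected subgraph, and is \emph{adjacent} to $x$ if it contains a neighbor of $x$. A \emph{solution} of $G$ is a set $S$ such that $G\setminus S$ has pathwidth at most $\eta$. The minimum size of a solution is $\opt(G)$.

\smallskip
\noindent\textbf{Layouts.} A \emph{layout} gives every vertex $v$ a closed real interval $I_v$, so that adjacent vertices get intersecting intervals. We may assume that all endpoints are distinct. We call real numbers \emph{times}, and say that $v$ is \emph{present} at the times in $I_v$. The \emph{load} at a time is the number of vertices present. A layout is \emph{valid} if its load never exceeds $h$. A graph has a valid layout exactly when its pathwidth is at most $\eta$.

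The \emph{span} of a connected set is the union of its intervals, which is again an interval. Finitely many pairwise intersecting intervals have a common point, and their intersection is already the intersection of two of them. A time has \emph{room} $e$ if it is not an endpoint and its load is at most $h-e$. To \emph{open} a time $t$ is to replace it by an interval, the \emph{window}, during which the vertices present at $t$ stay present.

\smallskip
\noindent\textbf{Kernelization.} A \emph{compression} of size $g(k)$ is a polynomial-time algorithm that maps $(G,k)$ to an equivalent instance, of some fixed language, with at most $g(k)$ bits. It is a \emph{kernel} if this language is the problem itself. We use the following two results.

\begin{proposition}[\cite{FLMPS}]\label{prop:apx}
In polynomial time one can either conclude that $\opt(G)>k$ or find a solution of size $\OO(k^2)$.
\end{proposition}

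\begin{proposition}[\cite{BJK,DM,HW}]\label{prop:comp}
Fix $q\ge1$. Suppose that a polynomial-time algorithm turns any $t$ graphs on the vertex set $[s]$ into an instance of a parameterized problem, with parameter at most $t^{1/q}s^{\OO(1)}$, that is positive exactly when one of the graphs is $3$-colorable. Then the problem has no compression of size $\OO(k^{q-\varepsilon})$ for any $\varepsilon>0$, unless \collapse.
\end{proposition}

\section{Rearranging a Layout along a Strand}\label{sec:strands}
In this section and the next, $X$ is a solution of $G$ and $H=G\setminus X$. We fix a path decomposition of $H$ with bags of size at most $h$, which can be found in polynomial time~\cite{BK}. The \emph{range} of a connected set in $H$ is the interval of indices of the bags that meet it. We first find repetitive parts of $H$, and then show how to move them within a layout.

\subsection{Finding a strand}
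\begin{definition}
A \emph{strand} of width $\lambda\le h$ consists of connected sets $V_1,\dots,V_m\subseteq V(H)$, its \emph{segments}, pairwise disjoint sets $Z_0,\dots,Z_m$ of size $\lambda$, and a set $P$ of at most $3h$ vertices of $H$ outside the segments, such that the following hold.
\begin{enumerate}[(i)]
\item $Z_{i-1}\cup Z_i\subseteq V_i$ and $V_i\cap V_{i+1}=Z_i$. Non-consecutive segments are disjoint.
\item Every edge of $H$ with an end in $\bigcup_iV_i\setminus(Z_0\cup Z_m)$ lies inside a segment or has its other end in $P$. Every segment is adjacent to every vertex of $P$.
\item Each $H[V_i]$ has $\lambda$ disjoint paths from $Z_{i-1}$ to $Z_i$.
\end{enumerate}
\end{definition}

The paths in (iii) concatenate to $\lambda$ disjoint \emph{rails}. A \emph{stretch} $V[a,b]$ is the union of the graphs $H[V_a],\dots,H[V_b]$, and its \emph{ends} are $Z_{a-1}$ and $Z_b$. A \emph{sweep} of a stretch is a layout of it within $[0,1]$ in which $Z_{a-1}$ is present at time $0$ and $Z_b$ at time $1$. We may assume that nothing else is present near these two times.

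The \emph{excess} of a segment is the least maximum load of a sweep of it, minus $\lambda$. It lies between $0$ and $2h$. The excess $e$ of the strand is the largest excess of a segment, and the segments that attain it are \emph{full}. By concatenation, every stretch has a sweep of load at most $\lambda+e$. We allow $\lambda=0$. In that case any subsequence of the segments is again a strand.

\begin{lemma}\label{lem:ramsey}
For every $r$ there is $K=K(r,\eta)$ with the following property. Let $\Gamma\subseteq V(H)$ have at most $2h$ neighbors in $H$, and let $U_1,\dots,U_K\subseteq\Gamma$ be connected sets with disjoint ranges. Then there is a strand with segments in $\Gamma$, at least $2r+1$ of them full, in which every set $V_i\setminus(Z_{i-1}\cup Z_i)$ contains some $U_j$.
\end{lemma}
\begin{proof}
The path decomposition gives a chain of nested separations of $H[\Gamma]$, each of order at most $h$, with some $U_j$ strictly between any two consecutive ones. We shorten the chain several times and keep this property. For large $K$ the final chain is as long as we wish.

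Suppose that all orders are at most $w$, and cut the chain into long disjoint groups of consecutive separations. If some group has $w$ disjoint paths from its first separator to its last, keep only that group. Otherwise Menger's theorem gives, for each group, a separation of order less than $w$ between its first and last member, and we repeat with these. We end with a long chain and a family of disjoint paths such that every separator consists of one vertex from each path.

By Ramsey's theorem we may assume that each path meets all separators in the same vertex, or meets them in pairwise distinct vertices. Let $P_0$ consist of the vertices of the first kind and the neighbors of $\Gamma$ in $H$. Thus $|P_0|\le3h$. Remove $P_0$. For two separations in the chain, consider the part of the graph between them, separators included. Record which paths share a component of this part, and the neighbors in $P_0$ of each such component. By Ramsey's theorem we may assume that all pairs have the same record.

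Each part between consecutive separations has a component containing some $U_j$. If many of these components meet no path, choose many with the same neighbors in $P_0$. They form a strand of width $0$. Otherwise many of them meet the same nonempty set of paths. Pass to a subchain in which every part has such a component. These components form a strand with those paths as rails.

Finally, a long enough sequence over $\{0,\dots,2h\}$ has a run of consecutive terms whose maximum occurs at least $2r+1$ times. Restrict the strand to such a run. \qed
\end{proof}

\subsection{Moving and folding a stretch}
Let $G'$ be obtained from $G$ by removing some edges between $X$ and $H$. Fix a set $S$, a layout of $G'\setminus S$ and a strand of width $\lambda$ and excess $e$. Vertices outside $S$ are called \emph{surviving}. For a stretch $F$, let $g(F)$ be the maximum number of disjoint paths between its ends in $F\setminus S$. The \emph{surplus} of $F$ is
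\[\sigma(F)=|S\cap V(F)|-(\lambda-g(F))\ \ge\ 0 .\]
Paths can be extended along the rails, which gives the following.

\begin{observation}\label{obs:surplus}
Extending a stretch by segments disjoint from $S$ does not change its surplus.
\end{observation}

\begin{lemma}\label{lem:seven}
There is $r=r(\eta)$ with the following property. Suppose that the layout is valid, and that the strand has at least $r$ full segments and at most $3h$ vertices of $S$ in its segments. Let $T$ be a set of at most $8h$ times. Then, after dropping segments if $\lambda=0$, there are seven full segments such that
\begin{enumerate}[(i)]
\item the stretch from the first to the last avoids $S$, and all its intervals lie in one component of $\mathbb R\setminus T$, and
\item the seven spans are disjoint and appear in the order of the strand or its reverse.
\end{enumerate}
\end{lemma}
\begin{proof}
At most $6h$ segments meet $S$. Any time lies in the spans of at most $2h$ of the others. Hence all but $22h^2$ segments are \emph{good}: they avoid $S$ and their spans avoid $T$. If $\lambda>0$, a run of good segments is connected and so satisfies (i). If $\lambda=0$, keep only the good segments in one component of $\mathbb R\setminus T$. For large $r$ we can arrange in either case that $74h$ full segments remain. Among them $37$ have disjoint spans, and by the Erd\H{o}s--Szekeres theorem seven of these appear monotonically. \qed
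\end{proof}

From now on $r$ is this constant and $K=K(r,\eta)$. The next lemma moves a whole stretch into one window. It saves the surplus and also creates room.

\begin{lemma}\label{lem:move}
Let the layout be valid, let $a<c<a'\le b$, and let $F=V[a,b]$. Suppose that $V[a,a']$ avoids $S$, that $V_c$ is full, and that its span lies strictly between the spans of $V_a$ and $V_{a'}$. Suppose also that every surviving vertex of $X\cup P$ with a $G'$-neighbor in $F$ is present throughout the span of $V_c$.
\begin{enumerate}[(i)]
\item $G'$ has a solution of size $|S|-\sigma(F)$.
\item If $b=a'$, we can open a time in the span of $V_c$ and change the intervals of $F$ so that no load increases and some time in the window has room $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
By symmetry let $V_a$ be on the left. Give each $z\in Z_{c-1}$ the span of its rail from $Z_{a-1}$ to $z$, and each $z\in Z_c$ the span of its rail from $z$ to $Z_{a'}$. Keep the other intervals of $V_c$, and clip everything to the span of $V_c$. Up to scaling this is a sweep of $V_c$. So at some time $t$ in that span, at least $\lambda+e$ vertices of $V[a,a']$ are present in the given layout.

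Choose $g(F)$ disjoint paths between the ends of $F$ in $F\setminus S$ that follow the rails up to $Z_{a'}$ and do not return to $V[a,a']$ afterwards. Replace $S\cap V(F)$ by the $\lambda-g(F)$ vertices of $Z_b$ that are not ends of these paths. The new set has size $|S|-\sigma(F)$.

Open $t$, discard the intervals of $F$, and put into the window a sweep of $F$ of load at most $\lambda+e$. Give each remaining vertex of $Z_{a-1}\cup Z_b$ the convex hull of its old and new intervals. By the assumption on $X\cup P$, this is a layout.

We charge each vertex of $F$ that is now present at some time to a distinct vertex of $F$ that was present at that time before.
\begin{itemize}
\item To the left of the window, charge a vertex of $Z_{a-1}$ to its rail within $V[a,a']$. Charge a vertex of $Z_b$ to the part of its path after $Z_{a'}$. This is possible because $Z_{a'}$ was entirely to the right of $t$.
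\item Within the window, charge the sweep to the $\lambda+e$ vertices found above. Charge the vertices of $Z_b$ whose old intervals start before $t$ as in the first case.
\item To the right of the window, only vertices of $Z_b$ occur. Charge each to its whole path, which starts to the left of $t$.
\end{itemize}
So no load increases, which proves (i). If $b=a'$, the deleted set is unchanged. At the start of the sweep only $\lambda$ vertices of $F$ are present, which proves (ii). \qed
\end{proof}

Conversely, room lets us retract a stretch, at a price equal to its surplus.

\begin{lemma}\label{lem:fold}
Let $F$ be a stretch and $t$ a time with room $e$. Suppose that both ends of $F$ avoid $S$ and lie entirely to the left of $t$. Suppose also that every surviving vertex of $X\cup P$ with a $G'$-neighbor in $F$ starts before $t$. Then we can open $t$ and change the intervals of $F\setminus S$, from the window onwards, so that none extends beyond the window. The load is at most $h+\sigma(F)$ in the window and does not increase elsewhere.
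\end{lemma}
\begin{proof}
Let $Z,Z'$ be the ends of $F$ and let $\sigma=\sigma(F)$. Take a $Z$--$Z'$ separator of size $g(F)$ in $F\setminus S$, and add $S\cap V(F)$ to it. The resulting set $D$ has size $\lambda+\sigma$ and separates $Z$ from $Z'$ in $F$. Let $F^-$ be the set of vertices reachable from $Z$ in $F\setminus D$, and let $F^+$ be the rest of $F\setminus D$.

Take a sweep of $F$ of load at most $\lambda+e$. Restrict it to $F^-\cup D$, and extend the intervals of $D$ to time $1$. Call this the \emph{forward sweep}, and let $B_\tau$ be the set present in it at time $\tau$. We claim that
\begin{equation}\label{eq:half}
|B_\tau|\le\lambda+e+\sigma .
\end{equation}
Let $B'_\tau$ consist of the vertices of $F^+$ present at $\tau$ in the original sweep, and the vertices of $D$ that have not ended there before $\tau$. Following a rail from its last vertex in $D$ shows that it meets $B'_\tau$, so $|B'_\tau|\ge\lambda$. Also, $|B_\tau|+|B'_\tau|$ is the original load at $\tau$ plus $|D|$. This proves~\eqref{eq:half}. Reversing time gives a \emph{backward sweep} of $F^+\cup D$, from $Z'$ to $D$, with the same bound.

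Let $Y$ be the set of vertices of $F\setminus S$ present at $t$, and $W$ the set of those entirely to the right of $t$. In the first half of the window we run the forward sweep. A vertex of $W\setminus F^+$ gets its interval from that sweep. A vertex of $Y\cap F^-$ stays until it ends in that sweep. The other vertices of $Y$ stay throughout.

At time $\tau$, follow a rail from $Z$ to its first vertex $u$ that has not yet ended in the forward sweep. Then $u\in B_\tau$, and all earlier vertices lie in $F^-$ and hence survive. If $u\in W$, this part of the rail goes from the left of $t$ to its right, so it contains a vertex of $Y$ that has already left. Thus each rail supplies a vertex of $B_\tau\setminus W$ or a vertex of $Y$ that has left. By~\eqref{eq:half}, at most $|Y|+e+\sigma$ vertices of $F$ are present.

After the forward sweep, the set present is $Y'=(Y\setminus F^-)\cup(W\cap D)$. Take $g(F)$ disjoint $Z$--$Z'$ paths in $F\setminus S$. Each vertex of $W\cap D$ lies on its own path, where it is preceded by a vertex of $Y\cap F^-$. Hence $|Y'|\le|Y|$. In the second half of the window we run the backward sweep in the same way, with $Y'$ and $W\cap F^+$ in place of $Y$ and $W$. The same count applies. As $t$ had room $e$, the load is at most $h+\sigma$.

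The two sweeps realize all edges within $Y\cup W$. Any other neighbor of $Y\cup W$ starts before $t$. If it also ends before $t$, its edges remain realized where they were. Otherwise it is present throughout the window. \qed
\end{proof}

\section{Improved Kernel for \pwd}
We now prove Theorem~\ref{thm:upper}. By Proposition~\ref{prop:apx} we may assume that $|X|=\OO(k^2)$. Put $p=k+2h(|X|+2h)+1$. We use two reduction rules, and always apply the first one that is applicable. Under both, $X$ remains a solution.

\begin{redrule}\label{rule:comp}
Let $D\subseteq V(H)$ with $|D|\le2h$. For every $A\subseteq X\cup D$ with $|A|\le2$ and every $w\le\eta$, select $p$ components of $H\setminus D$ that have pathwidth $w$ and are adjacent to all of $A$, or all such components if there are fewer. If some component $U$ is never selected, delete it.
\end{redrule}

\begin{lemma}
Reduction Rule~\ref{rule:comp} is safe.
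\end{lemma}
\begin{proof}
Let $S$ be a solution of $G\setminus U$ of size at most $k$, and fix a valid layout. Let $w$ be the pathwidth of $U$. For each $A\subseteq N(U)\setminus S$ with $|A|\le2$, we selected $p$ components. One of them, $U_A$, avoids $S$ and has no endpoint of an interval of $X\cup D$ in its span. So all its surviving neighbors are present throughout its span.

It follows that the intervals of $N(U)\setminus S$ intersect pairwise. Choose $A$ to determine their intersection. At some time at least $w+1$ vertices of $U_A$ are present. Open this time, discard the intervals of $U_A$, and put optimal layouts of $U_A$ and $U$ into the window, one after the other. Thus $S$ is a solution of $G$. The other direction is immediate. \qed
\end{proof}

\subsection{Dividing the graph into regions}
In the next two definitions $x,y\in X$, possibly $x=y$, and strands have at most $K$ segments.

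For $0\le e\le2h$, an \emph{$(x,y,e)$-witness} is a connected set in $H$ that is adjacent to $x$ and $y$ and, if $e>0$, contains the segments of a strand of excess $e$ with at least $r$ full segments.

A connected set $U\subseteq\Gamma$ is \emph{$(x,y)$-flanked in $\Gamma$} if there is a strand with segments in $\Gamma$, all adjacent to $x$ and $y$, and an index $i$ such that $U\subseteq V_i\setminus(Z_{i-1}\cup Z_i)$ and at least $r$ full segments lie on each side of $V_i$.

Both properties can be tested in polynomial time. Indeed, having a sweep of a given load is preserved by minors rooted at the ends, so it is characterized by finitely many excluded rooted minors~\cite{RS}. The properties are therefore definable in monadic second-order logic, and Courcelle's theorem applies~\cite{Courcelle}.

Consider a testable family of connected subsets of $\Gamma$ that is closed under taking connected supersets in $\Gamma$. Scan the bags from left to right, and choose a bag as soon as some member has its range after the previously chosen bag and no later than the current one. For any $q$, this yields either $q$ members with disjoint ranges, or fewer than $q$ bags that together meet all members. We use this scan to define the \emph{regions}.

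\smallskip
\noindent\textbf{Depth $0$.} For every $(x,y,e)$, scan the family of $(x,y,e)$-witnesses with $q=p$. If we find $p$ disjoint witnesses, choose a neighbor of $x$ and a neighbor of $y$ in each, and mark bags containing these neighbors. Otherwise mark the bags that meet all witnesses. The regions of depth $0$ are the components left in $H$ after removing the marked bags.

\smallskip
\noindent\textbf{Depth $j+1$.} Let $\Gamma$ be a region of depth $j$. For all $x,y\in X$, scan with $q=K$ the family of connected subsets of $\Gamma$ that are adjacent to $x$ and $y$ but are not $(x,y)$-flanked in $\Gamma$. By Lemma~\ref{lem:ramsey}, it has no $K$ members with disjoint ranges. Mark the bags that meet all its members. The children of $\Gamma$ are the components left in $\Gamma$ after removing these bags.

\smallskip
Among the bags removed on the way to a region, the nearest one on each side together contain all its neighbors in $H$. So a region has at most $2h$ such neighbors, as Lemma~\ref{lem:ramsey} requires. We stop at depth $\ell=\lfloor\log_2h\rfloor+1$.

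\begin{observation}\label{obs:count}
If Reduction Rule~\ref{rule:comp} does not apply, then $\OO(k^{\OO(\ell)})$ bags are marked.
\end{observation}
\begin{proof}
When $H$ or a region is split, $\OO(|X|^2p)$ bags are marked. Since the rule does not apply, $\OO(|X|^2p)$ components lie between any two consecutive removed bags. So each level multiplies the number of regions by $\OO(|X|^4p^2)$. \qed
\end{proof}

\subsection{Bounding the number of neighbors of $X$}
\begin{redrule}\label{rule:edges}
If a region of depth $\ell$ has edges to $X$, delete these edges.
\end{redrule}

To prove this rule safe, fix regions $\Gamma_0\supseteq\Gamma_1\supseteq\dots\supseteq\Gamma_\ell$, where $\Gamma_j$ has depth $j$. Let $G_j$ be $G$ without the edges between $X$ and $\Gamma_j$, and put
\[\delta_j=\opt(G)-\opt(G_j)\ \ge\ 0 .\]
We assume that $\opt(G_\ell)\le k$, so that $\opt(G_j)\le k$ for all $j$. Our aim is to show that $\delta_\ell=0$.

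\begin{lemma}\label{lem:room}
Let $S$ be a minimum solution of $G_j$, and fix a valid layout of $G_j\setminus S$.
\begin{enumerate}[(i)]
\item Suppose that $x,y\in X\setminus S$ and that $\Gamma_0$ is an $(x,y,e)$-witness. Then $I_x\cap I_y\ne\emptyset$. By opening a time and changing only intervals of $H$, we can get a valid layout in which some time in $I_x\cap I_y$ has room $e$.
\item At most $h$ vertices of $X\setminus S$ have $G$-neighbors in $\Gamma_0$, and $|S\cap\Gamma_0|\le3h$.
\end{enumerate}
In particular, $\delta_0\le h$.
\end{lemma}
\begin{proof}
(i) Since $\Gamma_0$ avoids the bags marked at depth $0$, the scan found $p$ disjoint witnesses. Their chosen neighbors of $x$ and $y$ lie in no region, so they are still adjacent to $x$ and $y$ in $G_j$. One of them avoids $S$ and has no endpoint of an interval of $X$ in its span. Its surviving neighbors in $X$, among them $x$ and $y$, are present throughout this span. If $e=0$ we are done. Otherwise apply Lemma~\ref{lem:seven} to its strand, with $T$ the set of endpoints of the intervals of $P\setminus S$. Then apply Lemma~\ref{lem:move}(ii) to the first three segments obtained.

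(ii) By (i) with $e=0$, the intervals of these vertices of $X$ intersect pairwise, so there are at most $h$ of them. Deleting them together with $N_H(\Gamma_0)$ makes $\Gamma_0$ a component of pathwidth at most $\eta$. As $S$ is minimum, $|S\cap\Gamma_0|\le3h$.

Finally, adding these at most $h$ vertices of $X$ to $S$ gives a solution of $G$. \qed
\end{proof}

\begin{lemma}\label{lem:halve}
For $0\le j<\ell$ we have $\delta_{j+1}\le\delta_j/2$.
\end{lemma}
\begin{proof}
Let $S$ be a minimum solution of $G_{j+1}$, and fix a valid layout. Let $Q$ and $Q'\subseteq Q$ be the sets of vertices of $X\setminus S$ with $G$-neighbors in $\Gamma_j$ and $\Gamma_{j+1}$, respectively. If $Q'=\emptyset$ then $\delta_{j+1}=0$. Otherwise choose $x,y\in Q'$ such that $J=I_x\cap I_y$ is the intersection of all intervals of $Q'$.

By construction, $\Gamma_{j+1}$ is $(x,y)$-flanked in $\Gamma_j$. Fix a strand that shows this, and let $e$ be its excess. Apply Lemma~\ref{lem:room}(i) to $e$ and the two vertices that determine the intersection of the intervals of $Q$. We may then assume that there is a time $t_0\in J$ with room $e$ at which all of $Q$ is present.

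Let $T$ be the set of at most $8h$ endpoints of the intervals of $Q\cup(P\setminus S)$. Apply Lemma~\ref{lem:seven} on both sides of the segment containing $\Gamma_{j+1}$. This gives two groups of seven segments. The stretch of each group lies within the interval of every surviving neighbor it has in $X\cup P$. These neighbors include $x$, $y$ and all of $P\setminus S$. Let $F$ be the stretch from the fourth segment of the first group to the fourth segment of the second, and let $\sigma=\sigma(F)$. We show that
\begin{equation}\label{eq:two}
\opt(G_j)\le|S|-\sigma\qquad\text{and}\qquad\opt(G)\le|S|+\sigma .
\end{equation}
These give $\delta_j-\delta_{j+1}\ge\sigma\ge\delta_{j+1}$, which proves the lemma.

For the first inequality, view the layout as a layout of $G_j\setminus S$, where the strand has no neighbors in $X$. Extend $F$ back to the first segment of the first group. By Observation~\ref{obs:surplus} its surplus is still $\sigma$. Apply Lemma~\ref{lem:move}(i), with the first three segments of that group as $V_a,V_c,V_{a'}$.

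We turn to the second inequality. If $|Q'|\le\sigma$, then $S\cup Q'$ is a small enough solution of $G$. So let $|Q'|>\sigma$. In each group apply Lemma~\ref{lem:move}(ii), with $G'=G_{j+1}$, to the first three segments and to the last three. The four stretches involved are disjoint from each other and from the two fourth segments. Each fourth segment now has, on either side, a time in $J$ with room $e$.

Let $t_L$ and $t_R$ be the first and last among these four times and $t_0$. Both ends of $F$ lie strictly between $t_L$ and $t_R$. Every interval of $Q\cup(P\setminus S)$ meets $[t_L,t_R]$. So we can apply Lemma~\ref{lem:fold} at $t_R$, and then its mirror image at $t_L$.

Now all intervals of $F\setminus S$ lie in $J$. Hence the edges between $\Gamma_{j+1}\setminus S$ and $Q'$ are realized as well, and we have a layout of $G\setminus S$. Its load exceeds $h$ only within $J$, and there by at most $\sigma$. Deleting any $\sigma$ vertices of $Q'$ makes it valid. \qed
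\end{proof}

\begin{proof}[of Theorem~\ref{thm:upper}]
If $\opt(G_\ell)\le k$, then Lemmas~\ref{lem:room} and~\ref{lem:halve} give $\delta_\ell\le h/2^\ell<1$. So Reduction Rule~\ref{rule:edges} is safe. Apply both rules exhaustively, recomputing the regions after every change. This takes polynomial time. Afterwards every neighbor of $X$ in $H$ lies in a marked bag.

We finish by protrusion replacement~\cite{BFLPST}. The vertices strictly between two consecutive marked bags, or beyond an extreme one, have at most $2h$ neighbors in $G$. With these neighbors as its boundary, they form a graph $R$ of pathwidth at most $\eta$. A minimum solution has at most $2h$ vertices in $R$, since it could delete the boundary instead.

Call two boundaried graphs equivalent if exchanging them never affects whether a graph containing them has pathwidth at most $\eta$. For bounded boundary there are finitely many classes, and the class can be computed in polynomial time~\cite{BFLPST,Courcelle}. For each $S\subseteq V(R)$ with $|S|\le2h$, record $|S|$, the boundary vertices in $S$, and the class of $R\setminus S$. There are finitely many possible sets of records. Replacing $R$ by a smallest boundaried graph with the same set preserves the optimum.

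After all replacements the graph has $|X|$ vertices, plus $\OO(1)$ vertices for each marked bag. Observation~\ref{obs:count} gives the bound. \qed
\end{proof}

\section{A Lower Bound for \pwd}
We now prove Theorem~\ref{thm:lower}. Fix $d$ and $\eta$ as in its statement. We first build a gadget for an arbitrary relation $R\subseteq[n]^d$. Its optimal solutions have size $\OO(n)$, and each of them selects a tuple of $R$.

\subsection{The gadget}
Let $\beta=200d$ and $N=\beta^{d+1}$, so that $h>4(d+3)N$. For $j\in[d]$ put
\begin{gather*}
\gamma_j=\beta^{d-j},\quad \lambda_j=2\gamma_j,\quad \mu_j=5\gamma_j,\quad \tau_j=25d\gamma_j,\quad \pi_j=60d\gamma_j,\\
\kappa_j=(d+3-j)N,\qquad s_j=3j-2,\quad m_j=3j-1,\quad z_j=3j .
\end{gather*}
Let $b_j=\sum_{i\ge j}2\lambda_i$ and $b=b_1$. Summing the geometric series gives
\begin{equation}\label{eq:scale}
b_{j+1}+2\sum_{i>j}\pi_i<\gamma_j,\qquad\text{and hence}\qquad b_j<5\gamma_j .
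\end{equation}
The budget of the gadget is $k_0=(n-1)\sum_j\pi_j+b$. Writing $[\![\cdot]\!]$ for an indicator, let $c_{3d+1}=0$, and for $0\le p\le3d$ let
\begin{multline*}
c_p=\sum_{j=1}^d\Bigl(\pi_j[\![p<s_j]\!]+\pi_j[\![p<m_j]\!]+2\tau_j[\![p=s_j]\!]\\
+(j+2)\mu_j[\![p\ge m_j]\!]+\gamma_j[\![p\ge s_j]\!]\Bigr).
\end{multline*}
Both $b$ and $c_p$ are less than $N/100$.

The gadget consists of disjoint cliques. Adding $w$ \emph{links} between two cliques means adding a matching of size $w$ between them. Every vertex lies in at most one link, except that a vertex of a gate, defined next, may have one link to each neighboring gate.

\smallskip
\noindent\textbf{Frame.} The \emph{gates} are cliques $B_0,\dots,B_{3d+1}$ with $|B_p|=h-c_p$. We add $h-\rho_p$ links between $B_{p-1}$ and $B_p$, where
\[\rho_{s_j}=\tfrac32N,\qquad\rho_{m_j}=\tfrac52N,\qquad\rho_{z_j}=\kappa_j+c_{z_j}-\lambda_j,\qquad\rho_{3d+1}=(d+3)N .\]
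In a layout, the space between $B_{p-1}$ and $B_p$ will be called \emph{chamber} $p$. Informally, it holds $\rho_p$ further vertices, and $c_p$ vertices can pass the gate $B_p$.

\smallskip
\noindent\textbf{Blocks.} For every word $u\in[n]^j$ with $1\le j\le d$, the \emph{block} of $u$ is the following chain of cliques, with the numbers of links shown:
\[M^-_u\xleftrightarrow{\ \tau_j\ }C^-_u\xleftrightarrow{\ \lambda_j\ }A^-_u\xleftrightarrow{N/2}A_u\xleftrightarrow{N/2}A^+_u\xleftrightarrow{\ \lambda_j\ }C^+_u\xleftrightarrow{\ \tau_j\ }M^+_u .\]
Here $|C^\pm_u|=N$, $|M^\pm_u|=|A^\pm_u|=2N$ and $|A_u|=\kappa_j$. The $2\tau_j$ outer links are \emph{tethers}, and the $2\lambda_j$ links next to them are \emph{fuses}. We also add $\mu_j-\lambda_j$ links between $M^-_u$ and $M^+_u$, so that $\mu_j$ disjoint paths cross the block. If $u\in[n]^d\setminus R$, we add one more fuse between $C^-_u$ and $A^-_u$. This is the only place where $R$ is used.

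\smallskip
\noindent\textbf{Ladders and loops.} Let $u\in[n]^j$ with $0\le j\le d$. Its \emph{ladder} is a sequence of cliques $L_{u,j+1},\dots,L_{u,d+1}$. The last is $A^-_u$, or $B_{3d+1}$ if $u$ is empty. The others are new cliques of size $2N$. We add links in the following order.
\begin{itemize}
\item If $j\ge1$, add $\gamma_j$ links between $C^-_u$ and $L_{u,j+1}$.
\item If $j<d$, form the \emph{loop} of $u$. Add $\mu_{j+1}$ links between $L_{u,j+2}$ and $M^-_{u1}$, between $M^+_{ua}$ and $M^-_{u(a+1)}$ for each $a<n$, and between $M^+_{un}$ and $L_{u,j+2}$.
\item For $i=j+1,\dots,d$, add $w+\mu_i$ links between $L_{u,i}$ and $L_{u,i+1}$, where $w$ is the number of links that $L_{u,i}$ already has.
\end{itemize}

\noindent\textbf{Pins and guards.} For $j\in[d]$, add sets $Q_{j,1},\dots,Q_{j,n}$ and $Y_j$, each of $\pi_j$ vertices called \emph{pins}. All pins together form one clique. The set $Q_{j,a}$ is complete to the gates $B_p$ with $p<s_j$, and to $C^\pm_{ua}$ for all $u\in[n]^{j-1}$. The set $Y_j$ is complete to the gates $B_p$ with $p<m_j$, and to all cliques $L_{u,j}$.

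Let $Q_j=\bigcup_aQ_{j,a}$, and list the \emph{groups} in the order $Q_1,Y_1,\dots,Q_d,Y_d$. We say that $Q_j$ and $Y_j$ have $\pi_j$ \emph{slots} each. For every nonempty initial part of the list, with $q$ slots in total, add $k_0+1$ \emph{guards}. These are cliques of size $h-q$ that are complete to all pins in that initial part. This completes the gadget.

\smallskip
Given $a_1,\dots,a_j$, write $u_i=a_1\cdots a_i$ for $0\le i\le j$. The \emph{paths of level $j$} are the following.
\begin{itemize}
\item The tethers and fuses of the block of $u_j$.
\item The $\gamma_j$ \emph{leashes}. They run from $C^-_{u_j}$ along the ladder of $u_j$ to its last clique.
\item The $(j+2)\mu_j$ \emph{cables}. Exactly $\mu_j$ of them start in each of $M^-_{u_j}$, $M^+_{u_j}$ and $L_{u_0,j},\dots,L_{u_{j-1},j}$. Those from $M^\pm_{u_j}$ first follow the loop of $u_{j-1}$ through the other blocks to the ladder of $u_{j-1}$. Every cable then follows its ladder to the last clique.
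\end{itemize}
The ladders have exactly enough links for the paths of all levels to be disjoint. We fix them so, with each path using two vertices of every clique it passes through. The five terms of $c_p$ will count the slots of $Q_j$, the slots of $Y_j$, and the tethers, cables and leashes of level $j$.

\subsection{Solutions of the gadget}
\begin{lemma}\label{lem:complete}
For every $(a_1,\dots,a_d)\in R$, the gadget has a solution of size $k_0$ that contains every set $Q_{j,a}$ with $a\ne a_j$.
\end{lemma}
\begin{proof}
Delete these sets, and one end of each fuse in the blocks of $u_1,\dots,u_d$. This is $k_0$ vertices. Start the layout by introducing the remaining pins group by group. After each group, lay out the corresponding guards one at a time. Keep $Q_{j,a_j}$ until the end of chamber $s_j$, and $Y_j$ until the end of chamber $m_j$.

For the rest we specify an order of the cliques. The earlier end of a link stays until its later end has been introduced. In each clique we first introduce, one by one, the vertices linked to earlier cliques. There is always at least one other vertex. So the load at a clique is at most its size plus the number of links and pins that pass over it.

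Put the gates in their natural order. Put $C^\pm_{u_j}$ in chamber $s_j$. Put $M^\pm_{u_j}$, and the cliques $L_{u_i,j}$ with $i<j$, in chamber $m_j$. Put $A^-_{u_j},A_{u_j},A^+_{u_j}$ consecutively in chamber $3d+1$.

For every other nonempty word $u$, of length $j$, define its \emph{list} recursively as
\[M^-_u,\ C^-_u,\ \text{the lists of }u1,\dots,un,\ L_{u,j+1},\dots,L_{u,d},\ A^-_u,\ A_u,\ A^+_u,\ C^+_u,\ M^+_u .\]
Fill chamber $z_j$ with the reversed lists of $u_{j-1}a$ for $a=a_j-1,\dots,1$, followed by the lists of $u_{j-1}a$ for $a=a_j+1,\dots,n$. The surviving pins adjacent to these cliques lie in groups $Q_i$ or $Y_i$ with $i>j$, so they are present there. Thus all edges are realized.

Exactly $c_p$ links and pins pass over the gate $B_p$, so the load there is $h$. Now consider a clique in a chamber. The matchings of size $N/2$ join consecutive cliques and pass over nothing. Apart from the frame, each level $j$ contributes fewer than $3\beta\gamma_j$ links and pins passing over the clique. Their total is less than $N/10$. This gives load at most $h$ for all cliques except the cliques $A_u$ of size $\kappa_j$ in chamber $z_j$.

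Over such a clique pass the links of the frame and the $c_{z_j}$ pins, cables and leashes that cross the chamber, except for the $\lambda_j$ cables that go through $A_u$ itself. The load is $(h-\rho_{z_j})+\kappa_j+c_{z_j}-\lambda_j=h$. \qed
\end{proof}

\begin{lemma}\label{lem:sound}
Let $S$ be a solution of the gadget with $|S|\le k_0$, and fix a valid layout of the remaining graph. Then $|S|=k_0$. Moreover, there are a tuple $(a_1,\dots,a_d)\in R$, pins $x_j\in Q_{j,a_j}\setminus S$ and times $t^-,t^+$ such that every $x_j$ is present at $t^-$ and absent at $t^+$, the load at $t^+$ is $h$, and the load is positive between $t^-$ and $t^+$.
\end{lemma}
\begin{proof}
For each initial part of the list of groups, some guard avoids $S$. So that part has at most as many surviving pins as slots. We can therefore assign the surviving pins to distinct slots, each in its own group or an earlier one. A \emph{fault} is an empty slot, or a vertex of $S$ that is not a pin. The number of faults is $|S|-(n-1)\sum_j\pi_j\le b$.

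An \emph{object} is a slot, or a path without pins, possibly a single vertex. It is \emph{faulty} if it is or contains a fault. It \emph{claims} a time if it is faulty or has a vertex present at that time. Since the layout is valid, we have the following principle.
\begin{equation}\label{eq:claim}
\text{\parbox{.82\textwidth}{If $h+q$ disjoint objects claim the same time, then at least $q$ of them are faulty. In particular $q\le b$.}}
\end{equation}

Let $t_p$ be a time at which all surviving vertices of $B_p$, and all surviving pins complete to $B_p$, are present. By~\eqref{eq:claim} these times are distinct. The links between $B_{p-1}$ and $B_p$ claim all times between $t_{p-1}$ and $t_p$, so by~\eqref{eq:claim} no other $t_q$ lies there. We may thus assume that $t_0<t_1<\dots<t_{3d+1}$. A slot counted in $c_p$ claims all of $[t_0,t_p]$.

Consider a clique of a block or ladder, other than a gate. The intersection of its surviving intervals contains no $t_p$, by~\eqref{eq:claim}. So the clique lies in a well-defined chamber $(t_{p-1},t_p)$, or outside the frame. A path between two cliques claims all times between them. By~\eqref{eq:claim}, a clique in chamber $p$ has size at most $\rho_p+b$, and no $t_p$ separates two of $A^-_u,A_u,A^+_u$.

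We choose $a_1,\dots,a_d$ in turn so that, for each $j$,
\begin{itemize}
\item $C^\pm_{u_j}$ lie in chamber $s_j$,
\item $M^\pm_{u_j}$ and $L_{u_0,j},\dots,L_{u_{j-1},j}$ lie in chamber $m_j$, and
\item $A^\pm_{u_j}$ and $A_{u_j}$ lie to the right of $t_{3d}$.
\end{itemize}
Suppose that this holds for all levels below $j$. Their cables, leashes and $b-b_j$ fuses claim all of $[t_{s_j-1},t_{3d}]$. At a time $t_p$ in this interval, add to them the vertices of $B_p$ and the slots counted in $c_p$. This gives $h+b-b_j$ disjoint objects, minus the number of paths of levels at least $j$ counted in $c_p$. By~\eqref{eq:claim} and~\eqref{eq:scale}, the number of \emph{further} disjoint objects that claim $t_p$ is at most
\begin{align}
b_j&<5\gamma_j &&\text{if }p=s_j-1,\label{eq:left}\\
b_j+2\tau_j+\gamma_j&<\pi_j &&\text{if }p=s_j,\label{eq:mid}\\
b_j+(j+2)\mu_j+\gamma_j&<\tau_j &&\text{if }p=m_j.\label{eq:right}
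\end{align}

\emph{Choosing $a_j$.} By~\eqref{eq:mid}, some slot of $Q_j$ holds a pin $x_j$ that is absent at $t_{s_j}$. Pins of later groups are present at that time, so $x_j\in Q_{j,a_j}$ for some $a_j$. Since $x_j$ is present at $t_0$, both cliques $C^\pm_{u_j}$ lie to the left of $t_{s_j}$.

\emph{Locating the smaller cliques.} In the same way,~\eqref{eq:right} gives a pin of $Y_j$ that is absent at $t_{m_j}$. So all cliques $L_{u_i,j}$ lie to the left of $t_{m_j}$. So do $M^\pm_{u_j}$, since otherwise $\tau_j$ tethers would claim $t_{m_j}$. None of these $j+2$ cliques lies to the left of $t_{s_j-1}$, since its $\mu_j=5\gamma_j$ cables would then violate~\eqref{eq:left}. They are too large for chamber $s_j$, so they lie in chamber $m_j$. Applying~\eqref{eq:left} to the tethers now shows that $C^\pm_{u_j}$ lie in chamber $s_j$.

\emph{Locating $A=A_{u_j}$.} If $A$ were to the left of $t_{s_j-1}$, the fuses and leashes of level $j$ would violate~\eqref{eq:left}, as $2\lambda_j+\gamma_j=5\gamma_j$. Also, $A$ is too large for every chamber from $s_j$ to $3d$ other than $z_j$. Suppose that it lies in chamber $z_j$, and let $t$ be a time at which all its surviving vertices are present.

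Every cable or leash of an earlier level passes through some $L_{u_i,j}$, which lies in chamber $m_j$. Split it there into two disjoint halves. We form two families of objects.
\begin{itemize}
\item The time $t_{s_j}$ is claimed by the vertices of $B_{s_j}$, the slots counted in $c_{s_j}$, the first halves, the tethers and leashes of level $j$, and the fuses of levels at most $j$. These are at least $h+b-b_{j+1}$ objects.
\item The time $t$ is claimed by the links of the frame in chamber $z_j$, the vertices of $A$, the slots counted in $c_{z_j}$, the second halves, the cables of level $j$, and the fuses of levels below $j$. Their number is
\[(h-\rho_{z_j})+\kappa_j+(c_{z_j}-\gamma_j)+(b-b_j)=h+b-b_j+\gamma_j .\]
\end{itemize}
The two families share $b-b_j$ fuses and $2\sum_{i>j}\pi_i$ slots, and distinct objects in their union are disjoint. By~\eqref{eq:claim}, the number of faults is at least
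\[(b-b_{j+1})+(b-b_j+\gamma_j)-(b-b_j)-2\sum_{i>j}\pi_i .\]
By~\eqref{eq:scale} this exceeds $b$, a contradiction. So $A$ lies to the right of $t_{3d}$, and the induction is complete.

Now $t_{3d}$ is claimed by the vertices of $B_{3d}$ and by the cables, leashes and fuses of all levels. There are $h+b$ such objects if $u_d\in R$, and $h+b+1$ otherwise. By~\eqref{eq:claim}, $u_d\in R$, there are exactly $b$ faults, and the load at $t_{3d}$ is $h$. Take $t^-=t_0$ and $t^+=t_{3d}$. The links of the frame keep the load positive between them. \qed
\end{proof}

\subsection{The composition}
\begin{proof}[of Theorem~\ref{thm:lower}]
Consider $t$ graphs on the vertex set $[s]$, where we may assume that $s\ge4$. Let $n=\max(3,\lceil t^{1/(d-2)}\rceil)$. Repeating graphs if necessary, index them as $G_\iota$ with $\iota\in[n]^{d-2}$.

We use $d-2$ variables for the index $\iota$ and one variable for the color of each vertex in $[s]$, all with domain $[n]$. For each pair $v<v'$ in $[s]$, take a gadget whose $d$ coordinates are the index variables and the colors of $v$ and $v'$. Its relation consists of the tuples $(\iota,a,a')$ such that $a,a'\in[3]$, and $a\ne a'$ whenever $vv'\in E(G_\iota)$. Every variable occurs in at least three gadgets.

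Whenever coordinate $j$ of one gadget and coordinate $j'$ of another are the same variable, make $Q_{j,a}$ in the first complete to $Q_{j',a'}$ in the second, for all $a\ne a'$. Let $G$ be the resulting graph and let $k=\binom s2k_0=\OO(s^2t^{1/(d-2)})$. The construction takes polynomial time.

Suppose that some $G_\iota$ is $3$-colorable. Its index and a coloring give a tuple in the relation of every gadget. The solutions from Lemma~\ref{lem:complete} cover all edges between gadgets, so their union is a solution of $G$ of size $k$.

Conversely, take a solution of $G$ of size at most $k$ and a valid layout. By Lemma~\ref{lem:sound} it has at least $k_0$ vertices in each gadget, and hence exactly $k_0$. So each gadget selects a tuple of its relation, together with pins $x_j$ and times $t^-,t^+$.

At the time $t^+$ of a gadget, no vertex of another gadget is present. These times cut the line into open intervals. All selected pins of a gadget lie in one such interval. The gadget's own time $t^+$ is an endpoint of this interval, since the gadget has a vertex present at all times between $t^-$ and $t^+$. Therefore each interval holds the selected pins of at most two gadgets.

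Suppose that the gadgets containing some variable do not all select the same value for it. Then their selected pins for this variable form a connected complete multipartite graph. These pins must lie in one interval, although they belong to at least three gadgets. This is impossible. So the selected tuples agree, and they describe a $3$-coloring of some $G_\iota$. Proposition~\ref{prop:comp} with $q=d-2$ completes the proof. \qed
\end{proof}

\end{document}
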